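\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6in,9in},centering]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\h}{\mathcal H}

\begin{document}

\title[A short proof of the openness of self-embeddings]{A short proof of the openness of self-embeddings of self-similar sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that $K\subset\R^d$ is generated by strongly separated similitudes with the same linear part. Xiao [Ergodic Theory Dynam. Systems 44 (2024)] proved that every similar copy of $K$ inside $K$ is relatively open. We deduce this theorem from one packing inequality and one application of the pigeonhole principle. The proof needs neither the commensurability theorem of Elekes, Keleti and M\'ath\'e nor a decomposition into chains. We also give a short proof of Xiao's accompanying symmetry theorem on the line.
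\end{abstract}

\maketitle

\section{Introduction}

Consider an iterated function system (IFS) of $m\geq2$ maps $\varphi_i(x)=r_iO_ix+a_i$ on $\R^d$, with ratios $r_i\in(0,1)$, orthogonal matrices $O_i$ and vectors $a_i\in\R^d$. Its attractor is the non-empty compact set $K$ determined by $K=\bigcup_{i=1}^m\varphi_i(K)$. The \emph{strong separation condition} (SSC) asks that this union be disjoint. By a \emph{self-embedding} of $K$ we mean a contracting similitude $f$ of $\R^d$ with $f(K)\subset K$.

Self-embeddings are known to be rigid. Feng and Wang~\cite{FW09} found arithmetic restrictions on their ratios when $d=1$. Elekes, Keleti and M\'ath\'e~\cite[Section 4]{EKM10} obtained a commensurability theorem in every dimension: under the SSC, each self-embedding satisfies a relation
\begin{equation}\label{eq:ekm}
f^k\circ\varphi_{i_1}\circ\cdots\circ\varphi_{i_p}=\varphi_{j_1}\circ\cdots\circ\varphi_{j_q},\qquad k\geq1.
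\end{equation}
They went on to pose a topological problem.

\begin{question}[{\cite[Question 9.3]{EKM10}}]
Under the SSC, does every self-embedding of $K$ have relatively open image?
\end{question}

Its connection with the separation properties of generating IFSs is discussed in~\cite{FRX23,Ma26}. Xiao~\cite{Xia24} showed that the answer is negative in general, even for equal ratios, and positive for equal linear parts.

\begin{theorem}[{\cite[Theorem 1.2]{Xia24}}]\label{thm:open}
Let $K$ be the attractor of an IFS $\{rOx+a_i\}_{i=1}^m$ on $\R^d$ with the SSC, where $0<r<1$ and $O$ is orthogonal. Then $f(K)$ is relatively open in $K$ for every self-embedding $f$ of $K$.
\end{theorem}

The purpose of this note is to give a simpler proof. The only earlier proof we know is the one in~\cite{Xia24}. It invokes~\eqref{eq:ekm}, a substantial result in its own right, to pass to a power of $f$ and an iterate of the IFS with the same linear part. It then groups the cells of $K$ (Definition~\ref{def:cell}) into chains, analyses the eventually periodic orbits of an induced map on the chains, and descends from the power of $f$ to $f$.

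We work with $f$ itself and never compare its linear part with $rO$. There are two independent steps.
\begin{enumerate}
\item A translate of a cell that lies in $K$ is open in $K$, because a small neighbourhood of it in $K$ cannot have more measure than a cell.
\item The map $f$ sends some cell exactly onto a union of cells, by the pigeonhole principle.
\end{enumerate}
The second step makes $f(K)$ a union of translates of cells, and the first then gives the theorem. The only result we quote is the classical fact that $K$ has positive and finite Hausdorff measure in its dimension.

The first step uses the observation that if the sets $Y+t$, $t\in T$, are disjoint, then so are the sets $Y-t$. Such reflections are a standard device for translational packings; compare~\cite[Theorem 2]{Kol00}. Xiao makes a similar exchange of two translation vectors at the end of his chain argument. The second step is in the spirit of the discreteness arguments for ratios of measures used in Lipschitz equivalence~\cite{CP88,FM92}; see also~\cite[Section 5]{RX25}. Its conclusion also follows from the results of~\cite{EKM10}. What we contribute is the direct proof of each step and the way they are combined.

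The same exchange of translations shortens the proof of a second result of Xiao, which concerns a question from~\cite{FW09}.

\begin{theorem}[{\cite[Theorem 1.5]{Xia24}}]\label{thm:sym}
If $S\subset\R$ is the attractor of both $\{rx+a_i\}_{i=1}^m$ and $\{-rx+b_j\}_{j=1}^{m'}$, and each of these IFSs has the SSC, then $-S$ is a translate of $S$.
\end{theorem}

Zhang~\cite{Zha26} has since proved this under the weaker open set condition. Our argument for Theorem~\ref{thm:sym} is a variant of known ones. Its first half is the matching argument that Zhang applies to digit sets~\cite[Lemma 2.2]{Zha26}, and its second half is a form of the cancellation in~\cite[Lemma 3.1]{Xia24}. Both are proved in full below.

Throughout, $|E|$ is the diameter of $E$ and $\dist$ is the Euclidean distance between sets. Section~\ref{sec:open} contains the proof of Theorem~\ref{thm:open}, and Section~\ref{sec:sym} that of Theorem~\ref{thm:sym}.

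\section{The openness problem}\label{sec:open}

In this section $\varphi_i(x)=rOx+a_i$, and $K$ and $f$ are as in Theorem~\ref{thm:open}. Denote the ratio of $f$ by $\rho$, and put $\delta=\min_{i\neq j}\dist(\varphi_i(K),\varphi_j(K))>0$.

\begin{definition}\label{def:cell}
The \emph{cells of level $n\geq1$} are the $m^n$ sets $\varphi_{i_1}\circ\cdots\circ\varphi_{i_n}(K)$.
\end{definition}

The cells of level $n$ are translates of $r^nO^nK$. They partition $K$, have diameter $r^n|K|$, and lie at mutual distance at least $\delta r^{n-1}$. In particular, they are open in $K$.

Define $s$ by $mr^s=1$. Under the SSC, the $s$-dimensional Hausdorff measure satisfies $0<\h^s(K)<\infty$; see~\cite{Hut81} or~\cite[Theorem 9.3]{Fal14}. Let $\mu=\h^s/\h^s(K)$, regarded as a Borel measure on all of $\R^d$. A similitude of ratio $\lambda$ multiplies $\mu$ by $\lambda^s$. So $\mu$ is translation invariant, and a cell of level $n$ has measure $m^{-n}$. Both steps of the proof end with the following observation:
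\begin{equation}\label{eq:full}
\text{if $F\subset U\subset K$, $F$ is compact, $U$ is open in $K$ and $\mu(U)\leq\mu(F)$, then $F=U$.}
\end{equation}
Indeed, $U\setminus F$ is open in $K$ and has measure zero, whereas every non-empty open subset of $K$ contains a cell.

We treat translates of cells first.

\begin{proposition}\label{prop:translate}
If $Y\subset K$ is a translate of a cell, then $Y$ is open in $K$.
\end{proposition}

\begin{proof}
Let $n$ be the level of that cell. The cells of level $n$ can be listed without repetition as $Y+t$, $t\in T$, for a finite set $T\subset\R^d$. For distinct $t,t'\in T$,
\[
(Y-t)\cap(Y-t')=\big((Y+t')\cap(Y+t)\big)-t-t'=\varnothing.
\]
Finitely many disjoint compact sets lie at positive distance from one another. Hence, for $U=\{x\in K:\dist(x,Y)<\varepsilon\}$ with $\varepsilon>0$ small, the sets $U-t$, $t\in T$, are still pairwise disjoint. Since the sets $Y+t$ partition $K$,
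\begin{equation}\label{eq:packing}
\mu(U)=\sum_{t\in T}\mu\big(U\cap(Y+t)\big)=\sum_{t\in T}\mu\big((U-t)\cap Y\big)\leq\mu(Y).
\end{equation}
By~\eqref{eq:full}, $Y=U$.
\end{proof}

To pass from translates of cells to the set $f(K)$, we count cells.

\begin{lemma}\label{lem:count}
There is a cell $C$ such that $f(C)$ is a union of cells.
\end{lemma}

\begin{proof}
Fix an integer $k\geq1$ with $r^k|K|<\rho\delta$, and let $q=\lfloor m^k\rho^s\rfloor$. Let $Z_n$ be the union of the cells of level $n+k$ that meet $f(K)$. These sets decrease to the compact set $f(K)$, so
\[
\lim_{n\to\infty}\mu(Z_n)=\mu(f(K))=\rho^s<(q+1)m^{-k}.
\]
Fix $n$ with $\mu(Z_n)<(q+1)m^{-k}$. This says that fewer than $(q+1)m^n$ cells of level $n+k$ meet $f(K)$.

As $C$ runs over the $m^n$ cells of level $n$, the sets $f(C)$ lie at mutual distance at least $\rho\delta r^{n-1}>r^{n+k}|K|$. Thus no cell of level $n+k$ meets two of them. By the pigeonhole principle, some $f(C)$ meets at most $q$ cells of level $n+k$. The union $U$ of these cells is open in $K$, contains $f(C)$, and satisfies
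\[
\mu(U)\leq qm^{-n-k}\leq\rho^sm^{-n}=\mu(f(C)).
\]
By~\eqref{eq:full}, $f(C)=U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:open}]
Take $C$ from Lemma~\ref{lem:count}. Since $K$ is a union of translates of $C$ and $f$ is affine, $f(K)$ is a union of translates of $f(C)$, and hence a union of translates of cells. Each of these translates lies in $f(K)\subset K$, so it is open in $K$ by Proposition~\ref{prop:translate}. Therefore $f(K)$ is open in $K$.
\end{proof}

\begin{remark}
Lemma~\ref{lem:count} uses only the SSC and the equality of the ratios. The common orthogonal part serves to make cells of the same level translates of one another, and Proposition~\ref{prop:translate} is false without it. Indeed, in Xiao's planar counterexample~\cite[Example 2.6]{Xia24}, the non-open set $f(K)$ is a translate of the cell $\varphi_1(K)$.
\end{remark}

\section{The symmetry problem}\label{sec:sym}

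Theorem~\ref{thm:sym} is a special case of a statement that involves no self-similarity.

\begin{lemma}\label{lem:sym}
Let $X\subset\R$ be non-empty and compact, and let $A,B\subset\R$ be non-empty and finite. If
\[
\bigcup_{a\in A}(X+a)=\bigcup_{b\in B}(-X+b)
\]
and both unions are disjoint, then $-X$ is a translate of $X$.
\end{lemma}

\begin{proof}
After translating $X$, $A$ and $B$, we may suppose that $\min X=-h$ and $\max X=h$. For each $a\in A$, write the point $a+h\in X+a$ as $\sigma(a)-x$, with $\sigma(a)\in B$ and $x\in X$. Then
\[
\sigma(a)-h=x+a\in X+a.
\]
This gives $\sigma(a)\geq a$. It also shows that $\sigma\colon A\to B$ is injective, because the sets $X+a$ are disjoint. Interchanging $(X,A)$ and $(-X,B)$, we obtain an injection $\tau\colon B\to A$ with $\tau(b)\geq b$. Now $\tau\circ\sigma$ permutes the finite set $A$, and $\tau(\sigma(a))\geq\sigma(a)\geq a$. Summing over $a$ shows that equality holds throughout. Thus $A\subset B$, and by symmetry $A=B$.

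Consequently the function $g=\mathbf 1_X-\mathbf 1_{-X}$ satisfies $\sum_{a\in A}g(x-a)=0$ for all $x\in\R$. Choose $\varepsilon>0$ smaller than every gap of $A$. If $g$ is not identically zero, pick $y$ with $g(y)\neq0$ and $y<\inf\{z:g(z)\neq0\}+\varepsilon$. At $x=y+\min A$ the sum has exactly one non-zero term, namely $g(y)$, which is impossible. Hence $X=-X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
By the SSC, Lemma~\ref{lem:sym} applies to $X=rS$, $A=\{a_i\}_{i=1}^m$ and $B=\{b_j\}_{j=1}^{m'}$, both unions being $S$. So $-rS$ is a translate of $rS$, and we divide by $r$.
\end{proof}

\end{document}
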